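\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathcal{L}_p}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Helly numbers for zonoids and subspaces of $L_p$]{Helly numbers for zonoids and\\ finite-dimensional subspaces of $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Witsenhausen showed that a single inequality between seven values of the support function singles out the zonotopes among the symmetric polytopes. By examples of Weil and Neyman, no finite list of inequalities characterizes zonoids, or subspaces of $L_p$ with $p\neq2$, in all dimensions at once. We settle the question in a fixed dimension. Let $p\geq 1$ not be an even integer. For every $n\geq3$ and every $N$ we exhibit a norm on $\R^n$ which does not embed isometrically in $L_p$, although on any $N$ vectors it agrees with a norm that does. The same holds for $N$ proper subspaces in place of $N$ vectors, with exactly one exception: if $n$ is even and $p$ is odd, then embeddability is decided by the unions of $n+p$ hyperplanes, and this number is optimal. In particular, zonoids can be recognized from their shadows taken $n+1$ at a time in even dimension $n$, and from no bounded number of shadows in odd dimension.
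\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A zonoid is a limit of finite Minkowski sums of segments. Up to translation, the full-dimensional zonoids in $\R^n$ are the polars of the unit balls of the $n$-dimensional subspaces of $L_1$. The zonoid problem, which goes back to Blaschke and was raised again by Bolker \cite{B}, asks how to recognize such a body without producing the segments. Surveys can be found in \cite{SW} and \cite{GW}. \\

The simplest answer would be a test that inspects a bounded number of values of the support function at a time, as the parallelogram law does for ellipsoids. Witsenhausen \cite{Wi1} characterized zonoids by the hypermetric inequalities, which involve arbitrarily many points. For polytopes he showed in \cite{Wi2} that Hlawka's inequality, with its seven terms, is enough. Weil \cite{We2} and Neyman \cite{N} then constructed spaces of arbitrarily large dimension which do not embed in $L_1$, respectively $L_p$, although all their proper subspaces do. This excludes a finite list of inequalities that works in all dimensions. It says nothing about a fixed space $\R^n$ once the inequalities have $n$ or more vector variables, and as far as we know the existence of a finite test in a fixed dimension has remained open. \\

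A second line of work concerns tests that inspect one small region of the sphere. Weil \cite{We1} showed that the neighbourhood of a point does not suffice. The neighbourhood of an equator does suffice in even dimension, by Panina \cite{P} and Goodey--Weil \cite{GW}, and fails in odd dimension, by Nazarov, Ryabogin and Zvavitch \cite{NRZ}. Schlaerth \cite{Sch} extended these results to $L_p$. The negative results do not decide the question above, because a finite test may compare values at points that are far apart and close to no common equator. \\

We treat both kinds of test together. Suppose that a norm on $\R^n$ agrees, on every union of $N$ subspaces of dimension $k$, with a norm that embeds isometrically in $L_p$ and that may depend on the subspaces. We determine the least $N$ for which the given norm must itself embed, for all $1\leq k<n$ and all $p\geq1$ that are not even integers. Leaving aside the trivial case $(n,p)=(2,1)$, the answer is $n+p$ if $k=n-1$, $n$ is even and $p$ is odd. In every other case no $N$ works. For $k=1$ this shows that there is no finite test of any kind in dimension three or more. For $k=n-1$ it gives a Helly-type theorem, in which $n+p$ equators replace the band of equators of \cite{P,GW,Sch}. \\

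Two classical devices enter the proof. For the positive statement we use multivariate truncated powers, or cone splines \cite{D,BHR}, and reverse their generators one at a time as in the Lawrence--Varchenko decomposition \cite{L}. For the negative statements we use the fact, familiar from tomography \cite{SSW}, that a product of directional derivatives produces functions which are invisible from the given directions. The main point is that such a function can be made large at a prescribed point of the sphere and only slightly negative elsewhere. \\

The plan is the following. Section two reviews the cosine transform and defines the Helly numbers. Section three describes, as motivation, the planar case with $p$ odd, where the test comes from B-splines. In section four we introduce one explicit sequence of norms, state the main theorem and prove it. Section five contains the consequences for norm inequalities, finite metric spaces and projections of convex bodies, and ends with the three-dimensional example in closed form.

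\section{Zonoids and subspaces of $L_p$}

Throughout, $n\geq2$ and $1\leq p<\infty$. Except in Remark \ref{even}, $p$ is not an even integer. All spaces are real, and ``embeds'' means ``embeds linearly and isometrically'' unless we say otherwise. We write $|x|$ for the Euclidean norm, $S$ for the unit sphere of $\R^n$ and $du$ for its surface measure. The spaces of even continuous and even smooth functions on $S$ are denoted by $C_e(S)$ and $C_e^\infty(S)$.

\subsection{The L\'evy representation}
For a finite even signed measure $\mu$ on $S$ put
\[ T_p\mu(x)=\int_S|\langle x,u\rangle|^p\,d\mu(u),\qquad x\in\R^n. \]
A function $\rho$ is identified with the measure $\rho\,du$. Let $\Lp$ be the convex cone of all functions $T_p\mu$ with $\mu\geq0$. It is classical that $(\R^n,\|\cdot\|)$ embeds in $L_p$ if and only if $\|\cdot\|^p\in\Lp$; see \cite{N} or \cite[Chapter 6]{K}. An origin-symmetric convex body is a zonoid if and only if its support function belongs to $\mathcal{L}_1$; see \cite{SW}.

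\subsection{The cosine transform}
We use the following known properties of $T_p$.

\begin{proposition}[\cite{N}, \cite{R}]\label{facts}
\
\begin{itemize}
\item[(i)] The functions $|\langle x,\cdot\rangle|^p$, $x\in\R^n$, span a dense subspace of $C_e(S)$. Equivalently, $T_p$ is injective on even signed measures.
\item[(ii)] $T_p$ maps $C_e^\infty(S)$ bijectively onto itself. There are an integer $\ell$ and a constant $C$ such that $\|\rho\|_{C^0(S)}\leq C\,\|T_p\rho\|_{C^\ell(S)}$ for all $\rho\in C_e^\infty(S)$.
\end{itemize}
\end{proposition}

Both statements reflect the fact that $T_p$ multiplies the spherical harmonics of even degree $j$ by
\[ \lambda_j=(-1)^{j/2}\,\frac{2\pi^{(n-1)/2}\,\Gamma(\frac{p+1}{2})}{\Gamma(-\frac p2)}\cdot\frac{\Gamma(\frac{j-p}{2})}{\Gamma(\frac{j+n+p}{2})}, \]
which is nonzero and of order $j^{-p-n/2}$. In particular $T_p1=\lambda_0|x|^p$ with $\lambda_0>0$. Statement (i) is trivially true in dimension one as well.

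\subsection{Tests on unions of subspaces}
Let $h:\R^n\to\R$ be continuous, even and positively homogeneous of degree $p$. We call $h$ \emph{representable on} a set $Z\subset\R^n$ if some function in $\Lp$ agrees with $h$ on $Z$. A norm is representable on $Z$ if its $p$-th power is. If $Z$ is a union of linear subspaces and $\delta>0$, we write
\[ Z_\delta=\{x\in\R^n:\dist(x,Z)\leq\delta|x|\}. \]

For $1\leq k\leq n-1$ we define the \emph{Helly number} $N_p(n,k)$ to be the least $N$ with the following property: a norm on $\R^n$ embeds in $L_p$ whenever it is representable on every union of $N$ subspaces of dimension $k$. The subspaces need not be distinct. If there is no such $N$ we put $N_p(n,k)=\infty$. \\

In this language, the examples of \cite{We2,N} concern the inequality $N_p(n,n-1)>1$. The papers \cite{We1,P,GW,NRZ,Sch} concern representability on $Z_\delta$ when $Z$ is a single line or a single hyperplane. Every normed plane embeds in $L_1$, so there is nothing to decide for $(n,p)=(2,1)$.

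\begin{lemma}\label{closed}
If $Z$ spans $\R^n$, then the functions representable on $Z$ form a convex cone which is closed under uniform convergence on $S$. In particular $\Lp$ is closed.
\end{lemma}

\begin{proof}
Only closedness needs proof. Let $h_i\to h$, and let $h_i=T_p\mu_i$ on $Z$ with $\mu_i\geq0$. Choose a basis $x_1,\ldots,x_n$ of $\R^n$ in $Z$. The function $\sum_a|\langle x_a,\cdot\rangle|^p$ has a positive minimum on $S$, and its integral against $\mu_i$ is $\sum_a h_i(x_a)$. Hence the $\mu_i$ have bounded mass. Any weak limit point $\mu$ satisfies $\mu\geq0$ and $T_p\mu=h$ on $Z$.
\end{proof}

\section{Finite tests in the plane from B-splines}

This section explains where the number $n+p$ comes from. It is not used in the proofs that follow.

\subsection{An inequality in $p+2$ vectors}
Let $n=2$ and let $p$ be odd. Given real numbers $t_0<\ldots<t_{p+1}$, put $x_j=(t_j,1)$ and $c_j=\prod_{i\neq j}(t_j-t_i)^{-1}$.

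\begin{proposition}
The function $F(u)=\sum_jc_j|\langle x_j,u\rangle|^p$ is nonnegative and not identically zero. It vanishes outside the lines spanned by the vectors $(1,-a)$ with $t_0\leq a\leq t_{p+1}$.
\end{proposition}

\begin{proof}
The functional $f\mapsto\sum_jc_jf(t_j)$ is the divided difference of order $p+1$, so it annihilates the polynomials of degree at most $p$. Thus $F(0,1)=0$. Since $p$ is odd, $|t-a|^p=2(t-a)_+^p-(t-a)^p$, and therefore $F(1,-a)=2\sum_jc_j(t_j-a)_+^p$. This is a positive multiple of the B-spline with knots $t_0,\ldots,t_{p+1}$, which is positive on $(t_0,t_{p+1})$ and zero elsewhere \cite{CS}.
\end{proof}

If $\|\cdot\|^p=T_p\rho$ with $\rho$ continuous, then $\sum_jc_j\|x_j\|^p=\int_SF\rho\,du$. Letting the knots come together, we see that the inequalities $\sum_jc_j\|x_j\|^p\geq0$ hold for all knots if and only if $\rho\geq0$. For $p=1$ they express convexity.

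\subsection{From lines to hyperplanes}
In the plane a line is also a hyperplane, and it is the second reading that generalizes. We shall see that the values of $T_p\rho$ on $v^\perp$ determine the integrals of $\rho$ against the even $p$-homogeneous functions that are constant in the direction $v$. A test with $N$ hyperplanes therefore exists if sums of $N$ such functions can form nonnegative bumps concentrating on any given axis. \\

Such a sum is annihilated by a product of $N$ directional derivatives. A $p$-homogeneous bump concentrating on an axis tends, after normalization, to the measure $|t|^{n+p-1}dt$ on that axis. This suggests that a test exists exactly when $|t|^{n+p-1}$ is a polynomial of degree less than $N$, which is what we now prove.

\section{Finite tests in arbitrary dimension}

From now on we put
\[ s=n+p-1,\qquad e=(0,\ldots,0,1). \]
We call the pair $(n,p)$ \emph{exceptional} if $n$ is even and $p$ is an odd integer. Since $p$ is not an even integer, this happens if and only if $s$ is an even integer, that is, if and only if $|t|^s$ is a polynomial in $t$.

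\subsection{A sequence of norms}
All our counterexamples come from the functions
\begin{equation}\label{norms}
\rho_d(u)=1-2u_n^{2d},\qquad \|x\|_d=\Bigl(\frac1{\lambda_0}\int_S|\langle x,u\rangle|^p\,\rho_d(u)\,du\Bigr)^{1/p},
\end{equation}
where $d$ is a large integer. They are invariant under the orthogonal maps fixing $e$.

\begin{proposition}\label{isnorm}
Let $(n,p)\neq(2,1)$. For all large $d$, the function $\|\cdot\|_d$ is a norm on $\R^n$, smooth away from the origin, which does not embed in $L_p$. As $d\to\infty$ it converges to the Euclidean norm in $C^2(S)$.
\end{proposition}

\begin{proof}
Put $\beta_d(u)=u_n^{2d}$ and $g_d=T_p\beta_d$, so that $T_p\rho_d=\lambda_0|x|^p-2g_d$. By Proposition \ref{facts}(ii), $g_d$ is smooth away from the origin. On $S$, the function $g_d$ and its first derivatives are bounded by $p\int_S\beta_d\,du$, which tends to zero.

For $p>1$ the second derivatives are
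\[ \partial_i\partial_jg_d(x)=p(p-1)\int_S|\langle x,u\rangle|^{p-2}u_iu_j\,\beta_d(u)\,du. \]
Choose $q>1$ with $q(p-2)>-1$. The norm of $|\langle x,\cdot\rangle|^{p-2}$ in $L_q(S)$ is finite and independent of $x\in S$, while $\beta_d\to0$ in $L_{q/(q-1)}(S)$. By H\"older's inequality the second derivatives tend to zero uniformly on $S$.

For $p=1$ we have $n\geq3$. The second derivative of $|t|$ is twice the Dirac measure, so for $x\in S$
\[ |\partial_i\partial_jg_d(x)|=2\,\Bigl|\int_{S\cap x^\perp}u_iu_j\,\beta_d(u)\,du\Bigr|\leq2\int_{S^{n-2}}v_1^{2d}\,dv. \]
Here we used that the projection of $e$ to $x^\perp$ has length at most one. The right side tends to zero.

Thus $\|\cdot\|_d$ is positive on $S$ for large $d$, and it converges to $|\cdot|$ uniformly on $S$ together with its derivatives of order at most two. Its Hessian at $x\in S$ annihilates $x$ by homogeneity, and the Hessian of $|\cdot|$ is the identity on $x^\perp$. Hence $\|\cdot\|_d$ is convex, and so a norm, for large $d$.

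If this norm embedded in $L_p$, Proposition \ref{facts}(i) would give $\rho_d\geq0$. But $\rho_d(e)=-1$.
\end{proof}

\subsection{The Helly numbers}
We say that vectors in $\R^n$ are in general position if any $n$ of them are linearly independent. Our main theorem is the following.

\begin{theorem}\label{main}
Let $(n,p)\neq(2,1)$ and $1\leq k\leq n-1$. Then
\[ N_p(n,k)=\begin{cases} n+p&\text{if $k=n-1$, $n$ is even and $p$ is an odd integer,}\\ \infty&\text{otherwise.}\end{cases} \]
More precisely, the following three statements hold.
\begin{itemize}
\item[(a)] Let $(n,p)$ be exceptional and let $\varepsilon>0$. Suppose that a norm on $\R^n$ is representable on $e_1^\perp\cup\ldots\cup e_{n+p}^\perp$ whenever $e_1,\ldots,e_{n+p}\in S$ are in general position and lie in a spherical cap of radius $\varepsilon$. Then the norm embeds in $L_p$.
\item[(b)] Let $(n,p)$ be exceptional. For all large $d$, the norm $\|\cdot\|_d$ is representable on every union of $n+p-1$ hyperplanes.
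\item[(c)] Put $k_0=n-2$ if $(n,p)$ is exceptional, and $k_0=n-1$ otherwise. For every $N$ there are $\delta>0$ and $d_0$ such that, for all $d\geq d_0$ and every union $Z$ of $N$ subspaces of dimension at most $k_0$, the norm $\|\cdot\|_d$ is representable on $Z_\delta$.
\end{itemize}
In {\rm(b)} and {\rm(c)} the representing measures can be chosen with smooth positive densities, so that they define norms on $\R^n$ which embed in $L_p$.
\end{theorem}

The formula for $N_p(n,k)$ follows at once from (a), (b), (c) and Proposition \ref{isnorm}.

\subsection{Proof of the Main Theorem}
We prove the three statements in turn. \\

We start with (a). For $v\in S$ let $\mathcal{G}_v$ be the space of continuous even functions $G:\R^n\to\R$ that are positively homogeneous of degree $p$ and satisfy $G(u+tv)=G(u)$ for all $u$ and all $t\in\R$.

\begin{lemma}\label{ridge}
Let $\sigma$ be an even signed measure on $S$ with $T_p\sigma=0$ on $v^\perp$. Then $\int_SG\,d\sigma=0$ for all $G\in\mathcal{G}_v$.
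\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $v^\perp$, and let $\eta>0$. By Proposition \ref{facts}(i), applied in $v^\perp$, there is a finite sum $G'=\sum_ic_i|\langle x_i,\cdot\rangle|^p$ with $x_i\in v^\perp$ such that $|G-G'|\leq\eta$ on $S\cap v^\perp$. Both functions are $p$-homogeneous and factor through $P$. So $|G(u)-G'(u)|\leq\eta|Pu|^p\leq\eta$ for all $u\in S$. Since $\int_SG'\,d\sigma=\sum_ic_iT_p\sigma(x_i)=0$ and $\eta$ is arbitrary, the claim follows.
\end{proof}

The next lemma provides the bump functions.

\begin{lemma}\label{spline}
Let $(n,p)$ be exceptional and $N=n+p$. Let $e_1,\ldots,e_N\in S$ be in general position and lie in an open half-space through the origin, and let $\Gamma$ be the convex cone they generate. Then $\mathcal{G}_{e_1}+\ldots+\mathcal{G}_{e_N}$ contains a function $F\geq0$ which is not identically zero and vanishes outside $\Gamma\cup(-\Gamma)$.
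\end{lemma}

\begin{proof}
Let $W=(w_1,\ldots,w_N)$ be any vectors in general position on all of which some linear functional is positive. Consider the image of Lebesgue measure on $[0,\infty)^N$ under the map $t\mapsto\sum_it_iw_i$. Its density is the cone spline
\[ M_W(u)=\frac{1}{|\det(w_1,\ldots,w_n)|}\;\operatorname{vol}_p\Bigl\{t\in[0,\infty)^p:\ u-\sum_{i=1}^pt_iw_{n+i}\in\Gamma_0\Bigr\}, \]
where $\Gamma_0$ is the cone generated by $w_1,\ldots,w_n$. This function is nonnegative, not identically zero and positively homogeneous of degree $p$. It vanishes outside the cone generated by $W$.

It is also continuous. The positive functional shows that the set in braces is bounded, locally uniformly in $u$. The vector $w_{n+1}$ is parallel to no facet of $\Gamma_0$, so for fixed $u$ the point $u-\sum_it_iw_{n+i}$ lies on the boundary of $\Gamma_0$ only for a null set of $t$. Dominated convergence now gives continuity.

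Choose $\xi$ with $\langle\xi,e_j\rangle>0$ for all $j$. No two of the $e_j$ are parallel, so we can choose $\zeta$ such that the ratios $\tau_j=\langle\zeta,e_j\rangle/\langle\xi,e_j\rangle$ are distinct. Renumber the vectors so that $\tau_1<\ldots<\tau_N$, and put $\tau_0=-\infty$, $\tau_{N+1}=\infty$. For $0\leq j\leq N$ let
\[ W_j=(-e_1,\ldots,-e_j,e_{j+1},\ldots,e_N). \]
If $\tau_j<\tau<\tau_{j+1}$, then $\langle\zeta-\tau\xi,\cdot\rangle$ is positive on every member of $W_j$. So the continuous functions $M_j=M_{W_j}$ are all defined.

The lists $W_{j-1}$ and $W_j$ differ only in the sign of $e_j$. Hence $G_j=M_{j-1}+M_j$ is the density obtained from $W_j$ by letting $t_j$ range over all of $\R$, the other variables remaining nonnegative. It is therefore invariant under translations in the direction $e_j$. Since $N$ is odd and $M_N(u)=M_0(-u)$, the alternating sum telescopes to
\[ F(u):=\sum_{j=1}^N(-1)^{j-1}G_j(u)=M_0(u)+M_0(-u). \]
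This function is nonnegative, not identically zero and supported in $\Gamma\cup(-\Gamma)$. It is even, so in the sum we may replace each $G_j$ by its even part, which belongs to $\mathcal{G}_{e_j}$.
\end{proof}

\begin{proof}[Proof of {\rm(a)}]
Let $\mathcal{C}$ be the set of continuous even $p$-homogeneous functions that are representable on all the unions named in (a). Each such union spans $\R^n$. By Lemma \ref{closed}, $\mathcal{C}$ is a closed convex cone, and it is clearly invariant under rotations. We show that $\mathcal{C}\subset\Lp$.

Suppose first that $h\in\mathcal{C}$ is smooth on $S$. By Proposition \ref{facts}(ii) we have $h=T_p\rho$ with $\rho\in C_e^\infty(S)$. Assume that $\rho$ is negative somewhere. Then it is negative on a closed cap $U$ of radius less than $\min(\varepsilon,\pi/2)$, and also on $-U$. Choose $e_1,\ldots,e_{n+p}\in U$ in general position, and let $F$ be given by Lemma \ref{spline}. The cone over $U$ is convex, so $F$ vanishes on $S$ outside $U\cup(-U)$. Hence
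\[ \int_SF\rho\,du<0. \]
On the other hand, there is an even measure $\mu\geq0$ with $T_p\mu=h$ on every $e_j^\perp$. Lemma \ref{ridge}, applied to $\sigma=\rho\,du-\mu$ and to each summand of $F$, gives
\[ \int_SF\rho\,du=\int_SF\,d\mu\geq0. \]
This contradiction shows that $\rho\geq0$, that is, $h\in\Lp$.

Now let $h\in\mathcal{C}$ be arbitrary. For a smooth probability density $\varphi$ on $SO(n)$ put $h_\varphi(x)=\int\varphi(A)\,h(A^{-1}x)\,dA$. This function is smooth on $S$. It is a uniform limit on $S$ of convex combinations of rotations of $h$, so it lies in $\mathcal{C}$ and therefore in $\Lp$. As $\varphi$ concentrates at the identity, $h_\varphi\to h$ uniformly on $S$. By Lemma \ref{closed}, $h\in\Lp$.
\end{proof}

For (b) and (c) we add to $\rho_d$ a function which covers its negative part and does not change $T_p\rho_d$ on the given subspaces. Let $\be=(e_1,\ldots,e_N)\in S^N$ be a list of any length, with repetitions allowed. For $\psi\in C_c^\infty(\R^n)$ define
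\begin{equation}\label{ghost}
D_{\be}=\partial_{e_1}\cdots\partial_{e_N},\qquad \nu_{\be,\psi}(u)=\int_\R|t|^s\,(D_{\be}\psi)(tu)\,dt\quad(u\in S).
\end{equation}
Then $\nu_{\be,\psi}\in C_e^\infty(S)$. It depends linearly on $\psi$, and for fixed $\psi$ the value $\nu_{\be,\psi}(u)$ is jointly continuous in $\be$ and $u$.

\begin{lemma}\label{factor}
There is a smooth function $\Phi$ on $S$ such that
\[ T_p\nu_{\be,\psi}(x)=\Phi(x)\prod_{j=1}^N\langle x,e_j\rangle\qquad(x\in S). \]
In particular $T_p\nu_{\be,\psi}$ vanishes on $e_1^\perp\cup\ldots\cup e_N^\perp$.
\end{lemma}

\begin{proof}
Since $s=p+(n-1)$, polar coordinates give
\[ T_p\nu_{\be,\psi}(x)=2\int_{\R^n}|\langle x,y\rangle|^p\,D_{\be}\psi(y)\,dy. \]
For $x\in S$ let $R\psi(x,\tau)$ be the integral of $\psi$ over the hyperplane $\{y:\langle x,y\rangle=\tau\}$. This is a smooth function with compact support on $S\times\R$. Derivatives tangent to the hyperplane integrate to zero, so $R(\partial_v\psi)(x,\tau)=\langle x,v\rangle\,\partial_\tau R\psi(x,\tau)$. The lemma therefore holds with $\Phi(x)=2\int_\R|\tau|^p\,\partial_\tau^NR\psi(x,\tau)\,d\tau$.
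\end{proof}

The following lemma is the main step.

\begin{lemma}\label{peak}
Let $m$ be the number of indices $j$ with $e_j=\pm e$. Assume that $(n,p)$ is not exceptional, or that $m\leq s$. Then there is $\psi\in C_c^\infty(\R^n)$ such that $\nu=\nu_{\be,\psi}$ satisfies
\begin{equation}\label{peakineq}
\nu>-\tfrac12\ \text{ on }S,\qquad \nu(e)>2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{V}\subset C_e(S)$ be the linear space of all functions $\nu_{\be,\psi}$, with $\be$ fixed. Suppose that no member of $\mathcal{V}$ satisfies \eqref{peakineq}. We first produce a positive measure which annihilates $\mathcal{V}$ and has an atom at $e$.

For $f\in C_e(S)$ put $Q(f)=\max\{0,\max_S(-f)\}$. This functional is sublinear. If $\nu\in\mathcal{V}$ and $c>Q(\nu)$, then $\nu/(2c)>-\frac12$, so our supposition gives $\nu(e)\leq4c$. Hence $\nu(e)\leq4Q(\nu)$ for all $\nu\in\mathcal{V}$. By the Hahn--Banach theorem there is a linear functional $\Lambda\leq4Q$ on $C_e(S)$ with $\Lambda(\nu)=\nu(e)$ on $\mathcal{V}$. For $f\geq0$ we have $\Lambda(f)\leq0$, so $-\Lambda$ is given by a finite even measure $\mu_0\geq0$. The measure $\mu=\frac12(\delta_e+\delta_{-e})+\mu_0$ then satisfies
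\begin{equation}\label{atom}
\int_S\nu\,d\mu=0\quad\text{for all }\nu\in\mathcal{V},\qquad \mu(\{e,-e\})\geq1.
\end{equation}

Next we isolate the atom. Write $y=(y',y_n)\in\R^{n-1}\times\R$. For the $N-m$ indices with $e_j\neq\pm e$, the component $e_j'$ is nonzero. Let $D'$ be the product of the corresponding derivatives $\partial_{e_j'}$ on $\R^{n-1}$, with $D'=1$ if $m=N$. It is a nonzero operator with constant coefficients, so we can choose $a\in C_c^\infty(\R^{n-1})$ with $(D'a)(0)=1$.

By the assumption of the lemma, $|t|^s$ is not a polynomial of degree less than $m$. Its $m$-th distributional derivative on $\R$ is therefore nonzero, and we can choose $b\in C_c^\infty(\R)$ with
\[ \gamma:=\int_\R|t|^s\,b^{(m)}(t)\,dt\neq0. \]

For $0<\eta\leq1$ put $\psi_\eta(y)=\eta^{N-m}\,a(y'/\eta)\,b(y_n)$. When $D_{\be}\psi_\eta$ is expanded, at most $N-m$ derivatives can fall on $a$, and each of them produces a factor $\eta^{-1}$. Hence, uniformly in $y$,
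\[ D_{\be}\psi_\eta(y)=\pm(D'a)(y'/\eta)\,b^{(m)}(y_n)+O(\eta), \]
with a sign that depends only on $\be$. These functions are uniformly bounded and supported in a fixed ball. As $\eta\to0$ they converge to $\pm b^{(m)}(y_n)$ at points with $y'=0$, and to zero at all other points.

By \eqref{ghost} and dominated convergence, the functions $\nu_{\be,\psi_\eta}$ are uniformly bounded on $S$. They converge to $\pm\gamma$ at $e$ and $-e$, with the same sign at both points, and to zero elsewhere. A second application of dominated convergence gives
\[ \lim_{\eta\to0}\int_S\nu_{\be,\psi_\eta}\,d\mu=\pm\gamma\,\mu(\{e,-e\})\neq0. \]
This contradicts \eqref{atom}.
\end{proof}

We record how \eqref{peakineq} will be used. Let $0<r<1$, and let $\nu$ be a function on $S$ with
\begin{equation}\label{cover}
\nu>-\tfrac12\ \text{ on }S,\qquad \nu(u)>2\ \text{ whenever }|u_n|\geq r.
\end{equation}
Then
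\begin{equation}\label{positive}
\rho_d+\nu>0\ \text{ on }S\qquad\text{for every $d$ with }r^{2d}\leq\tfrac14.
\end{equation}
Indeed, $\rho_d\geq-1$ everywhere, and $\rho_d\geq\frac12$ where $|u_n|\leq r$. Every even continuous function satisfying \eqref{peakineq} satisfies \eqref{cover} for some $r<1$.

\begin{proof}[Proof of {\rm(b)}]
Let $N=n+p-1=s$. For every $\be\in S^N$ we have $m\leq s$. So Lemma \ref{peak} gives $\psi$ and $r<1$ such that $\nu_{\be,\psi}$ satisfies \eqref{cover}. These are strict inequalities on compact sets. By joint continuity they also hold for $\nu_{\mathbf{f},\psi}$, with the same $\psi$ and $r$, for all $\mathbf{f}$ in a neighbourhood of $\be$.

Cover the compact space $S^N$ by finitely many such neighbourhoods, and let $r$ now denote the largest of the corresponding numbers. Then for every $\mathbf{f}=(f_1,\ldots,f_N)\in S^N$ some $\nu=\nu_{\mathbf{f},\psi}$ satisfies \eqref{cover} with this $r$. If $r^{2d}\leq\frac14$, the smooth density $(\rho_d+\nu)/\lambda_0$ is positive by \eqref{positive}. By Lemma \ref{factor} its transform equals $\|\cdot\|_d^p$ on $f_1^\perp\cup\ldots\cup f_N^\perp$.
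\end{proof}

For (c) we need the transform to vanish near the hyperplanes as well.

\begin{lemma}\label{near}
Let $e_1,\ldots,e_N\in S$. If $(n,p)$ is exceptional, assume that no $e_j$ equals $\pm e$. Then there is $\nu\in C_e^\infty(S)$ satisfying \eqref{peakineq} such that $T_p\nu$ vanishes on $(e_1^\perp\cup\ldots\cup e_N^\perp)_\eta$ for some $\eta>0$.
\end{lemma}

\begin{proof}
Let $\ell$ be as in Proposition \ref{facts}(ii), and form the list in which each $e_j$ is repeated $\ell+1$ times. Lemma \ref{peak} applies to this list, since $m=0$ in the exceptional case. Together with Lemma \ref{factor} it gives $\nu_0\in C_e^\infty(S)$ satisfying \eqref{peakineq} such that, on $S$,
\[ g(x):=T_p\nu_0(x)=\Phi(x)\prod_{j=1}^N\langle x,e_j\rangle^{\ell+1} \]
with $\Phi$ smooth.

Let $\theta$ be an even smooth function on $\R$ which equals $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Put
\[ g_\eta(x)=g(x)\prod_{j=1}^N\theta\bigl(\langle x,e_j\rangle/\eta\bigr)\qquad(x\in S). \]
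Then $g_\eta\in C_e^\infty(S)$, so $g_\eta=T_p\nu_\eta$ for some $\nu_\eta\in C_e^\infty(S)$. By homogeneity $T_p\nu_\eta$ vanishes on $(e_1^\perp\cup\ldots\cup e_N^\perp)_\eta$.

For $i\leq\ell$, the $i$-th derivative of $\tau^{\ell+1}(1-\theta(\tau/\eta))$ is $O(\eta^{\ell+1-i})$, uniformly in $\tau$. Hence $\tau^{\ell+1}\theta(\tau/\eta)\to\tau^{\ell+1}$ in $C^\ell([-1,1])$ as $\eta\to0$, and so $g_\eta\to g$ in $C^\ell(S)$. By Proposition \ref{facts}(ii), $\nu_\eta\to\nu_0$ uniformly. Thus $\nu_\eta$ satisfies \eqref{peakineq} for small $\eta$.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
It suffices to treat subspaces of dimension exactly $k_0$. Let $\mathbf{E}=(E_1,\ldots,E_N)$ be a tuple of such subspaces, and choose $e_j\in S$ with $E_j\subset e_j^\perp$. In the exceptional case $E_j^\perp$ is a plane, and we choose $e_j\neq\pm e$. Lemma \ref{near} gives a function $\nu_{\mathbf{E}}$ and numbers $r_{\mathbf{E}}<1$ and $\eta_{\mathbf{E}}>0$ with two properties: $\nu_{\mathbf{E}}$ satisfies \eqref{cover} with $r=r_{\mathbf{E}}$, and $T_p\nu_{\mathbf{E}}$ vanishes on $(\bigcup_jE_j)_{\eta_{\mathbf{E}}}$.

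Let $\mathcal{U}_{\mathbf{E}}$ be the set of tuples $(E_1',\ldots,E_N')$ such that, for each $j$, the orthogonal projections onto $E_j$ and $E_j'$ differ by less than $\eta_{\mathbf{E}}/2$ in operator norm. For such a tuple
\[ \Bigl(\bigcup_jE_j'\Bigr)_{\eta_{\mathbf{E}}/2}\subset\Bigl(\bigcup_jE_j\Bigr)_{\eta_{\mathbf{E}}}. \]
The $N$-th power of the Grassmannian is compact, so finitely many of the open sets $\mathcal{U}_{\mathbf{E}}$ cover it. Let $\delta$ be the least of the corresponding numbers $\eta_{\mathbf{E}}/2$, and let $r$ be the largest of the $r_{\mathbf{E}}$. Choose $d_0$ so large that $r^{2d_0}\leq\frac14$ and that Proposition \ref{isnorm} applies for $d\geq d_0$.

For any union $Z$ of $N$ subspaces of dimension $k_0$, one of our finitely many functions $\nu=\nu_{\mathbf{E}}$ has $T_p\nu=0$ on $Z_\delta$. For $d\geq d_0$, the smooth density $(\rho_d+\nu)/\lambda_0$ is positive by \eqref{positive}, and its transform equals $\|\cdot\|_d^p$ on $Z_\delta$. This completes the proof of Theorem \ref{main}.
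\end{proof}

\section{Applications}

We now read the main theorem first for lines and then for hyperplanes.

\subsection{Norm inequalities and finite metric spaces}
By an \emph{$N$-vector condition} on $\R^n$ we mean an arbitrary subset $\mathcal{R}\subset(\R^n)^N\times\R^N$. A norm satisfies the condition if
\[ (x_1,\ldots,x_N,\|x_1\|,\ldots,\|x_N\|)\in\mathcal{R}\qquad\text{for all }x_1,\ldots,x_N\in\R^n. \]
This includes any family, finite or infinite, of linear or nonlinear inequalities which are required for all values of their vector variables and which each involve the norms of at most $N$ vectors.

\begin{corollary}\label{conditions}
Let $n\geq3$, or let $n=2$ and suppose that $p$ is not an integer. Then for no $N$ does an $N$-vector condition characterize the norms on $\R^n$ that embed in $L_p$. In fact, for $d$ large in terms of $n$, $p$ and $N$, the norm $\|\cdot\|_d$ satisfies every $N$-vector condition that all those norms satisfy.
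\end{corollary}

\begin{proof}
In these cases $k_0\geq1$. Apply Theorem \ref{main}(c) to the subspaces $\R x_1,\ldots,\R x_N$. It gives a norm that embeds in $L_p$ and agrees with $\|\cdot\|_d$ at $x_1,\ldots,x_N$. By Proposition \ref{isnorm}, the norm $\|\cdot\|_d$ itself does not embed.
\end{proof}

\begin{remark}\label{even}
Corollary \ref{conditions} covers all cases in which there is no finite test. For $(n,p)=(2,1)$ every norm embeds. For $n=2$ and odd $p\geq3$, Theorem \ref{main}(a) gives a test with $p+2$ vectors. If $p$ is an even integer, the members of $\Lp$ are forms of degree $p$. Fix a set $X$ of $\binom{n+p-1}{p}$ points on which such forms are determined by their values. If a norm is representable on $X\cup\{x\}$ for every $x$, then the representing form does not depend on $x$, and so the norm embeds.
\end{remark}

The same examples answer the corresponding question about distances. Recall that a metric $\varrho$ is hypermetric if $\sum_{i<j}b_ib_j\,\varrho(x_i,x_j)\leq0$ for all finite families of points $x_i$ and integers $b_i$ with $\sum_ib_i=1$. Every subset of $L_1$ is hypermetric \cite{DL}. Conversely, a finite-dimensional normed space which is hypermetric embeds in $L_1$ \cite{Wi1}.

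\begin{corollary}
For every $N$ there is a three-dimensional normed space such that each of its $N$-point subsets is isometric to a subset of $L_p$, while the whole space is not isometric to any subset of $L_p$. For $p=1$ this space satisfies all hypermetric inequalities on at most $N$ points and is not hypermetric.
\end{corollary}

\begin{proof}
The differences of $N$ points lie on at most $\binom N2$ lines through the origin. By Theorem \ref{main}(c), the space $(\R^3,\|\cdot\|_d)$ has the first property for large $d$.

Suppose that the whole space admitted a distance-preserving map into $L_p$. For $p>1$ the space $L_p$ is strictly convex, so this map would preserve midpoints and hence be affine. That contradicts Proposition \ref{isnorm}. For $p=1$ the space would be hypermetric. It is not, by \cite{Wi1} and Proposition \ref{isnorm}.
\end{proof}

\subsection{Projections of zonoids}
Let $K|H$ denote the orthogonal projection of a convex body $K$ onto a subspace $H$. Its support function is the restriction to $H$ of the support function of $K$. So for $p=1$ Theorem \ref{main} takes the following form, where all bodies are symmetric about the origin.

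\begin{corollary}
Let $n\geq3$.
\begin{itemize}
\item[(i)] Let $n$ be even. A convex body $K\subset\R^n$ is a zonoid if and only if, for any $n+1$ hyperplanes $H_1,\ldots,H_{n+1}$, there is a zonoid $Y$ with $Y|H_j=K|H_j$ for all $j$. This is false with $n$ in place of $n+1$.
\item[(ii)] Let $n$ be odd. For every $N$ there is a convex body of revolution $K\subset\R^n$ which is not a zonoid, such that any $N$ of its hyperplane projections are the projections of a single zonoid.
\item[(iii)] The assertion of {\rm(ii)} holds for every $n\geq3$ if hyperplanes are replaced by subspaces of codimension at least two.
\end{itemize}
\end{corollary}

\begin{remark}
The known equatorial dichotomy of \cite{P,GW,NRZ,Sch} is contained in Theorem \ref{main}. Its negative half is the case $N=1$ of (c). For the positive half, let $(n,p)$ be exceptional, and suppose that for each $v\in S$ a norm is representable on a neighbourhood of $S\cap v^\perp$. That neighbourhood contains $S\cap w^\perp$ for all $w$ near $v$. Lebesgue's covering lemma then provides an $\varepsilon$ for which (a) applies.
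\end{remark}

\subsection{Example: dimension three}
We finish by writing out the norms \eqref{norms} for $n=3$ and $p=1$, where $\lambda_0=2\pi$. Fix $x\in S$, and describe $u\in S$ by $t=\langle x,u\rangle$ and an angle $\phi$ around $x$. Then $du=dt\,d\phi$ and
\[ u_3=tx_3+\sqrt{1-t^2}\,\sqrt{1-x_3^2}\,\cos\phi. \]
Expand $u_3^{2d}$ by the binomial theorem. Odd powers of $\cos\phi$ integrate to zero, and
\[ \int_0^{2\pi}\cos^{2i}\phi\,d\phi=\frac{2\pi}{4^i}\binom{2i}{i},\qquad \int_{-1}^1|t|\,t^{2j}(1-t^2)^{d-j}\,dt=\frac{j!\,(d-j)!}{(d+1)!}. \]
Extending by homogeneity, we obtain
\[ \|x\|_d=|x|-\frac{2\,(2d)!}{(d+1)!}\;|x|^{1-2d}\sum_{j=0}^d\frac{j!}{4^{d-j}\,(2j)!\,(d-j)!}\;x_3^{2j}\,(x_1^2+x_2^2)^{d-j}. \]
For large $d$ this algebraic function is the support function of a convex body of revolution $K_d$, and $K_d$ tends to the unit ball. None of these bodies is a zonoid. Yet for every $N$, once $d$ is large enough, any $N$ shadows of $K_d$ are the shadows of one zonoid. The threshold for $d$ comes from a compactness argument, and we have not estimated it.

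\end{document}
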